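\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\qr}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{The optimal self-normalised test for a mean under non-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test for the mean of a time series loses power when its scale estimate is made
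robust against serial dependence. Existing results on the smallest possible loss
assume stationarity or restrict the class of tests. We determine this loss over
all one-sided tests, assuming only that the partial sums are uniformly within
$\eps$ of a Brownian motion with unknown scale and unknown variance clock. The
maximin power falls short of the Gaussian oracle by $L\eps^{2/3}+o(\eps^{2/3})$,
with an explicit constant $L$. The optimum is attained by normalising with the
truncated variation of the partial sums. Smooth kernel tests with a bandwidth of
the balanced order lose at least $56\%$ more, even if the clock is known to be
linear.
\end{abstract}

\section{Introduction}

Given observations $X_i=\mu_i+e_i$, $i=1,\dots,n$, with centred and serially
dependent errors, we study the one-sided problem
\[
  \mathbb{H}_0:\ \mu_1=\dots=\mu_n=0
  \quad\text{against}\quad
  \mathbb{H}_1:\ \mu_1+\dots+\mu_n>0 .
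\]
Standard procedures reject for large values of $S(1)/\hat\sigma$, where
$S(t)=n^{-1/2}\sum_{i\le nt}X_i$ and $\hat\sigma^2$ estimates the long-run
variance $\sigma^2$. Write $\Phi$ and $\varphi$ for the standard normal
distribution function and density. Fix a level $\alpha\in(0,1/2)$ and let
$z=\Phi^{-1}(1-\alpha)$. An oracle who knows $\sigma$ has asymptotic power
$\Phi(\lambda-z)$ at the signal-to-noise ratio $\lambda=\ex S(1)/\sigma$. The
normaliser may be a consistent kernel estimator (Newey and West, 1987; Andrews,
1991) or an inconsistent one (Lobato, 2001; Kiefer and Vogelsang, 2005; Shao,
2015). Making it less variable brings the power closer to that of the oracle, but
exposes the size to serial dependence.

Under stationarity this conflict has been studied in depth. Sun, Phillips and Jin
(2008) derive bandwidths that are optimal for testing. Lazarus, Lewis and Stock
(2021) obtain the size--power frontier of kernel and orthogonal series tests, and
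Dou (2024) finds optimal tests for Gaussian series of bounded persistence.
M\"uller (2007) constructs quadratic estimators that balance variance against bias
over a specific set of contaminations. Without stationarity, the usual fixed-$b$
limits are no longer pivotal (Casini, 2024). The block $t$-test of Ibragimov and
M\"uller (2010), the sign-change test of Canay, Romano and Shaikh (2017), and the
bootstrap of Zhou (2013) accommodate changing variances. To our knowledge, it has
remained open how much power must be given up in this setting, and which
normaliser gives up the least.

Some quantitative restriction on the dependence is unavoidable (P\"otscher, 2002;
M\"uller, 2007). We use the one on which the asymptotic theory of non-stationary
series is built, namely the error of a Gaussian approximation. A \emph{clock} is
an increasing homeomorphism of $[0,1]$, and $\|\cdot\|$ is the uniform norm.

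\begin{assumption}[Gaussian approximation]\label{ass}
The process $S$ is c\`adl\`ag. On a suitable probability space there are a
standard Brownian motion $B$, a constant $\sigma>0$ and a clock $g$ such that
\[
  \pr\big(\,\|S/\sigma-\lambda g-B\circ g\|>\eps\,\big)\le\eps .
\]
\end{assumption}

The clock may be random and may depend on $B$. Let $\Pc_\lambda=\Pc_\lambda(\eps)$
be the set of laws of such processes, with $\sigma$ and $g$ arbitrary. Let
$\Pc^{\rm det}_\lambda$ be the subset with non-random clocks, and
$\Pc^{\rm lin}_\lambda$ the subset with $g(t)=t$. The null hypothesis is
$\lambda=0$. Stationary series correspond to the linear clock. For locally
stationary series, $\sigma^2g$ is the integrated local long-run variance.
Approximations with explicit rates are given by Zhou (2013) and Karmakar and Wu
(2020).

For the linear clock, the drift $\lambda g$ is a constant mean. For any non-random
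clock it is the hardest drift $m$ with $m(1)=\lambda$, because the
Cameron--Martin norm satisfies $\int(\mathrm dm/\mathrm dg)^2\dd g\ge\lambda^2$,
with equality only for $m=\lambda g$.

Our main result is that, for every $\lambda>0$ and as $\eps\to0$,
\begin{equation}\label{eq:main}
  \sup_{\phi}\ \inf_{P\in\Pc_\lambda}\ex_P\phi
  =\Phi(\lambda-z)-L\,\eps^{2/3}+o(\eps^{2/3}),
  \qquad L=\tfrac12(9\lambda z^4)^{1/3}\varphi(\lambda-z).
\end{equation}
The supremum runs over all measurable $\phi:D[0,1]\to[0,1]$ of level $\alpha$ on
$\Pc_0$. The formula is unchanged if only non-random clocks are allowed. It is
also unchanged if power is required only for the linear clock.

The argument has two parts.
\begin{itemize}
\item[(i)] We normalise by the \emph{truncated variation} of {\L}ochowski (2008).
It is invariant under clock changes, so its law at $\sigma B\circ g$ depends only
on $\sigma$. This use of invariance is due to Heinrichs and Mies (2026), who apply
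it to change point tests.
\item[(ii)] We perturb the path by a cubic polynomial of its own reflection in a
narrow strip. To leading order, the likelihood ratio of this perturbation is a
function of the truncated variation. No other normaliser can therefore do better.
\end{itemize}

Section~\ref{sec:main} constructs the test and states the matching bounds.
Section~\ref{sec:comp} compares it with existing tests. Proofs are collected in
the appendix.

\section{Main Results}\label{sec:main}

\subsection{Self-normalised test statistic}

For a c\`adl\`ag function $x$ on $[0,1]$ and $r\ge0$, the truncated variation is
\[
  \TV_r(x)=\sup_{m\ge1}\ \sup_{0\le t_0<\dots<t_m\le1}\
  \sum_{i=1}^m\big(|x(t_i)-x(t_{i-1})|-r\big)_+ .
\]
It is finite for $r>0$, and $\TV_0$ is the total variation. Each of the following
properties can be read off from the sum inside the supremum.

\begin{lemma}\label{lem:tv}
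Let $x,y$ be c\`adl\`ag, let $g$ be a clock, and let $r,c>0$.
\begin{itemize}
\item[(a)] $\TV_r(x\circ g)=\TV_r(x)$ and $\TV_{cr}(cx)=c\,\TV_r(x)$.
\item[(b)] The map $r\mapsto\TV_r(x)$ is convex and non-increasing.
\item[(c)] If $\|x-y\|\le\eps$, then $\TV_{r+2\eps}(x)\le\TV_r(y)$.
\item[(d)] $|\TV_r(x+y)-\TV_r(x)|\le\TV_0(y)$.
\end{itemize}
\end{lemma}

{\L}ochowski and Mi{\l}o\'s (2013) show that $r\TV_r(B)$ tends to one as $r\to0$,
with Gaussian fluctuations of variance $r^2/3$. Thus $r\TV_r(S)$ is a natural
estimator of $\sigma^2$. To obtain a scale-invariant statistic, we tie $r$ to the
numerator. For a tuning constant $\gamma>0$, set
\begin{equation}\label{eq:T}
  T=\frac{S(1)}{\sqrt{r\,\TV_r(S)}}\quad\text{with}\quad r=\gamma S(1)
\end{equation}
if $S(1)>0$, and $T=0$ otherwise. With $\bar B=B(1)+\eps$, the reference
statistic is
\[
  Q=\left\{\frac{\bar B}{\gamma\,\TV_{\gamma\bar B+2\eps}(B)}\right\}^{1/2}
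\]
if $\bar B>0$, and $Q=0$ otherwise. Its law involves neither $\sigma$ nor $g$.
For $\eps<\alpha$, let $q$ be its $(1-\alpha+\eps)$-quantile. We reject
$\mathbb{H}_0$ if $T>q$.

\subsection{Asymptotic guarantees}

Near the rejection boundary, the truncation level in \eqref{eq:T} is close to
$\sigma h$, where $h=\gamma z$. We state the results in terms of $h$.

\begin{theorem}\label{thm:upper}
\begin{itemize}
\item[(i)] For all $\eps\in(0,\alpha)$ and $\gamma>0$, we have $P(T>q)\le\alpha$
for every $P\in\Pc_0$.
\item[(ii)] Let $\lambda>0$, and let $\eps\to0$ with $h/\eps^{1/3}$ tending to a
positive constant. Then
\[
  \inf_{P\in\Pc_\lambda}P(T>q)\ \ge\ \Phi(\lambda-z)
  -\varphi(\lambda-z)\left\{\frac{2z\eps}{h}+\frac{\lambda z^2h^2}{24}\right\}
  +o(\eps^{2/3}).
\]
\item[(iii)] In the setting of (ii), replace $\lambda g$ in Assumption~\ref{ass}
by any continuous function $m$ with $m(0)=0$, $m(1)=\lambda$ and $\TV_0(m)\le C$.
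The power is then at least $\Phi(\lambda-z)-O(\eps^{1/3})$, uniformly in $m$,
$\sigma$ and $g$.
\end{itemize}
\end{theorem}

Part (iii) covers a constant mean combined with an arbitrary clock. In (ii), the
first term in braces pays for the approximation error, and the second for the
variance of the normaliser. Their sum is smallest at
\begin{equation}\label{eq:h}
  h=\{24\eps/(\lambda z)\}^{1/3}.
\end{equation}
It then equals $3z\eps/h$, and the loss of power is $L\eps^{2/3}$. The next
result shows that this cannot be improved.

\begin{theorem}\label{thm:lower}
Let $\lambda>0$, and let $(\mathcal H,\mathcal K)$ be one of the pairs
\[
  \text{\rm(A)}\quad(\Pc_0,\ \Pc_\lambda^{\rm lin}),\qquad\qquad
  \text{\rm(B)}\quad(\Pc_0^{\rm det},\ \Pc_\lambda^{\rm det}).
\]
If the tests $\phi_\eps$ have level $\alpha$ on $\mathcal H$, then, as $\eps\to0$,
\[
  \inf_{P\in\mathcal K}\ex_P\phi_\eps\ \le\
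  \Phi(\lambda-z)-L\,\eps^{2/3}+o(\eps^{2/3}).
\]
In case {\rm(A)}, this remains true if $\mathcal H$ is restricted to absolutely
continuous clocks with $|g'-1|\le C\eps^{2/3}$, for a suitable
$C=C(\alpha,\lambda)$. Both classes may further be restricted to partial sum
processes of $n$ observations, provided that $\eps\sqrt{n/\log n}\to\infty$.
\end{theorem}

Together, the two theorems prove \eqref{eq:main} and its two variants. For
example, $L\approx0.95$ when $\alpha=5\%$ and the oracle has power one half. The
optimal $h$ depends on $\lambda$, but only mildly. If the test is tuned to
$\lambda$ and the true value is $u\lambda$, Theorem~\ref{thm:upper} bounds its
loss asymptotically by $(2+u)/(3u^{1/3})$ times the optimal loss at $u\lambda$.
This factor is below $1.06$ for $1/2\le u\le2$.

The least favourable perturbation is $\eps(3Z-4Z^3)$, where $hZ$ is the path
reflected in $[-h/2,h/2]$. The same cubic describes shadow prices under small
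transaction costs (Kallsen and Muhle-Karbe, 2015). Reflected strategies also
minimise hedging variance in parts of that theory (Cai and Fukasawa, 2016). Here
the cubic lowers the observed quadratic variation under the null hypothesis and
raises it under the alternative, until the two agree.

The perturbation also changes the speed of the path. In case (A), a slightly
random clock undoes this change. In case (B), we use Ramsey's theorem to find
non-random clocks on which a given test cannot exploit the observation times.
This is in the spirit of the reduction to order-invariant decision trees by
Moran, Snir and Manber (1985).

\subsection{Computational considerations}

Let $s_i=S(i/n)$, and let $D_i$ be the truncated variation of $s_0,\dots,s_i$ at
level $r$. Then $D_0=0$ and
\[
  D_i=\max\Big\{D_{i-1},\ \ s_i-r+\max_{j<i}(D_j-s_j),\ \
  -s_i-r+\max_{j<i}(D_j+s_j)\Big\}.
\]
Updating the two inner maxima as $i$ grows yields $T$ in $O(n)$ operations. The
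same recursion, applied to discretised Brownian paths, approximates $q$. The
proof of Theorem~\ref{thm:upper} shows that $q\to z$ in the setting of part (ii).

\section{Comparison with Existing Tests}\label{sec:comp}

The block $t$-test and the block sign-change test use $S$ only at finitely many
prescribed times. Such tests fail in the maximin sense, however fine the grid is.

\begin{proposition}\label{prop:grid}
Suppose that $\phi$ depends only on the values of $S$ at finitely many fixed
times, and is unchanged when $S$ is multiplied by a positive constant. If $\phi$
has level $\alpha$ on $\Pc_0^{\rm det}$, then
$\inf_{P\in\Pc_\lambda^{\rm det}}\ex_P\phi\le2\alpha$ for every $\lambda>0$.
\end{proposition}

For kernel tests we consider the most favourable case, in which the clock is known
to be linear. Let $K$ be even, positive definite and twice continuously
differentiable, with $K(0)=1$ and $K,K''\in L^1(\mathbb R)$. This includes the
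Parzen and quadratic spectral kernels. Put $\bar S(t)=S(t)-tS(1)$. In the
continuous-time form of Kiefer and Vogelsang (2005), the estimator with bandwidth
$b$ is
\[
  \hat\sigma_b^2(S)=-b^{-2}\int_0^1\!\!\int_0^1
  K''\{(s-t)/b\}\,\bar S(s)\bar S(t)\dd s\dd t .
\]
Its worst-case bias is of order $\eps/\sqrt b$ and its variance is of order $b$.
The two resulting losses are balanced when $b$ is of order $\eps^{2/3}$.

\begin{proposition}\label{prop:kernel}
Let $\lambda>0$, and let $b/\eps^{2/3}$ tend to a positive constant. Suppose that
the test which rejects for $S(1)>c_\eps\hat\sigma_b(S)$ has level $\alpha$ on
$\Pc_0^{\rm lin}$. Then its minimal power on $\Pc_\lambda^{\rm lin}$ is at most
\[
  \Phi(\lambda-z)-(12/\pi)^{1/3}L\,\eps^{2/3}+o(\eps^{2/3}).
\]
\end{proposition}

Since $(12/\pi)^{1/3}>1.56$, the test \eqref{eq:T} improves on all these kernel
tests, although it is valid on a much larger class.

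We note the limits of these results. They concern a scalar one-sided hypothesis,
and they are asymptotic in $\eps$, which the user has to specify. They measure
dependence by the approximation error, whereas Lazarus, Lewis and Stock (2021) use
the curvature of the spectral density, so the two frontiers answer different
questions. The clocks in case (B) may be extremely irregular, and that case does
not link $\eps$ to a sample size. Finally, we do not determine the optimal loss
when both hypotheses are restricted to the linear clock.

\appendix
\section{Proofs}

We write $\bar\Phi=1-\Phi$. The symbol $O_L(a)$ denotes a random variable whose
$L^p$-norm is $O(a)$ for every $p<\infty$.

For continuous $x$ with $x(0)=0$ and for $h>0$, the two-sided Skorokhod problem
has a unique solution, which is non-anticipating (Kruk et al., 2007). It consists
of a continuous function $Z$ with values in $[-\frac12,\frac12]$, and continuous
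non-decreasing functions $R^\pm$ starting at zero, such that
\[
  hZ=x-R^++R^-,\qquad R^\pm\text{ grows only when }Z=\pm\tfrac12 .
\]
We call $Z$ the reflection of $x$ at width $h$. Its link with the truncated
variation is known (Mi{\l}o\'s, 2013), and we need it in the form
\begin{equation}\label{eq:skor}
  \TV_h(x)\le R^+_1+R^-_1\le\TV_h(x)+h/2 .
\end{equation}
The first inequality holds because increments of $hZ$ are at most $h$. For the
second, split the visits of $Z$ to the boundary into maximal runs at the same
endpoint. There are finitely many runs. Let $t_i$ be the last time of the $i$th
run, and let $t_0=0$. On $[t_{i-1},t_i]$ only one of $R^\pm$ grows. The increment
$|x(t_i)-x(t_{i-1})|$ exceeds this growth by $h$ if $i\ge2$, and by $h/2$ if
$i=1$. Summing over $i$ gives the claim.

The next lemma adapts the limit theorem of {\L}ochowski and Mi{\l}o\'s (2013) to
drifts such as that of a Brownian bridge, and adds moment bounds.

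\begin{lemma}\label{lem:clt}
Let $X_t=W_t+\int_0^ta_s\dd s$ on $[0,1]$, where $W$ is a Brownian motion, $a$ is
adapted, and $\int_0^1|a_s|\dd s$ has moments of all orders. Let $Z$ be the
reflection of $X$ at width $h$. As $h\to0$, the following hold.
\begin{itemize}
\item[(a)] For any polynomial $p$, with $\bar p=\int_{-1/2}^{1/2}p(u)\dd u$, we
have $\sup_t|\int_0^t\{p(Z_s)-\bar p\}\dd s|=O_L(h)$.
\item[(b)] For fixed $t$, the pair $(W_t,\int_0^tZ\dd W)$ converges in law to
$\Nc(0,t)\otimes\Nc(0,t/12)$.
\item[(c)] The difference $\TV_h(X)-1/h$ is $O_L(1)$ and converges in law to
$\Nc(0,1/3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a polynomial $G$ with $G''=2(p-\bar p)$ and $G'(\pm\frac12)=0$. The
reflection terms vanish in It\^o's formula, so
\[
  \int_0^t\{p(Z_s)-\bar p\}\dd s=h^2\{G(Z_t)-G(0)\}-h\int_0^tG'(Z_s)\dd X_s .
\]
The Burkholder--Davis--Gundy inequality gives (a). In particular,
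$\int_0^tZ^2\dd s\to t/12$ and $\int_0^tZ\dd s\to0$ in probability. These are the
brackets needed in the martingale central limit theorem, which yields (b).

It\^o's formula for $h^2Z^2$ gives
\[
  R_1^++R_1^-=1/h+2\int_0^1Z\dd W+2\int_0^1Z_sa_s\dd s-hZ_1^2 .
\]
Both integrals are $O_L(1)$. The second tends to zero in probability. Indeed, $Z$
is bounded, its primitive tends to zero uniformly, and each path of $a$ can be
approximated in $L^1$ by step functions. Now (c) follows from (b) and
\eqref{eq:skor}.
\end{proof}

Conditionally on the Brownian bridge, the tests below compare the endpoint with a
random threshold. The following expansion converts moments of this threshold into
power.

\begin{lemma}\label{lem:thr}
Let $h\to0$. Suppose that $\xi-z=O_L(h)$, $\xi'-\xi=O_L(h^2)$ and
$\ex\bar\Phi(\xi)=\alpha+o(h^2)$. Then
\[
  \ex\bar\Phi(\xi'-\lambda)=\Phi(\lambda-z)
  -\varphi(\lambda-z)\Big\{\ex(\xi'-\xi)+\frac\lambda2\var(\xi)\Big\}+o(h^2).
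\]
\end{lemma}

\begin{proof}
Put $d=\xi-z$, and use the expansion
$\bar\Phi(u+d)=\bar\Phi(u)-\varphi(u)(d-ud^2/2)+O(|d|^3)$. At $u=z$, it gives
$\ex d=z\,\ex d^2/2+o(h^2)$. Hence $\ex d^2=\var(\xi)+O(h^4)$. At $u=z-\lambda$,
it then gives
\[
  \ex\bar\Phi(\xi-\lambda)=\Phi(\lambda-z)
  -\varphi(\lambda-z)\lambda\var(\xi)/2+o(h^2).
\]
Finally, $\bar\Phi(\xi'-\lambda)-\bar\Phi(\xi-\lambda)
=-\varphi(\lambda-z)(\xi'-\xi)+O_L(h^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By scale invariance we may take $\sigma=1$. Let $E$ be the event on which the
approximation in Assumption~\ref{ass} holds, so that $\pr(E)\ge1-\eps$.

(i) On $E\cap\{S(1)>0\}$ we have $S(1)\le\bar B$. Lemma~\ref{lem:tv} gives
$\TV_{\gamma S(1)}(S)\ge\TV_{\gamma\bar B+2\eps}(B)$. Hence $T\le Q$ on $E$, and
$\pr(T>q)\le\pr(Q>q)+\eps\le\alpha$.

(ii) \emph{Step 1: Reduction to thresholds.} Let $\beta(t)=B(t)-tB(1)$, which is
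independent of $B(1)$, and let $X^x(t)=\beta(t)+xt$. For the moment, consider any
critical value $q$ of the form
\[
  k:=\frac1{\gamma q^2}=\frac1{hz}+c,\qquad |c|\le1 .
\]
In Steps 1 and 2 only, put $\TV_r=\infty$ for $r\le0$. Define
\[
  F_\pm(x)=\TV_{\gamma(x\pm\eps)\pm2\eps}(X^x)-k(x\pm\eps).
\]
Then $\{Q>q\}=\{F_+(B(1))<0\}$. Under $\Pc_\lambda$, the process $S$ is within
$\eps$ of $X^x\circ g$ on $E$, where $x=B(1)+\lambda$. On this event,
$F_-(x)<0$ implies $S(1)>0$ and
\[
  \TV_{\gamma S(1)}(S)\le\TV_{\gamma(x-\eps)-2\eps}(X^x)<k(x-\eps)\le kS(1),
\]
that is, $T>q$.

By Lemma~\ref{lem:tv}, the functions $F_\pm$ are continuous where they are
finite, and
\begin{equation}\label{eq:slope}
  F_\pm(x')\le F_\pm(x)-(k-1)(x'-x)\qquad\text{for }x<x'.
\end{equation}
For small $h$, each of them thus changes sign at a single point $\xi_\pm$, which
depends only on $\beta$. Consequently,
\begin{equation}\label{eq:red}
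  \pr(Q>q)=\ex\bar\Phi(\xi_+),\qquad
  \inf_{P\in\Pc_\lambda}P(T>q)\ge\ex\bar\Phi(\xi_--\lambda)-\eps .
\end{equation}

Put $\Delta=\xi_--\xi_+$ and $\delta=2\eps+4\eps/\gamma$. Since $F_-\ge F_+$, we
have $\Delta\ge0$. The truncation levels in $F_-(x+\delta)$ and $F_+(x)$ agree.
Hence, for small $h$,
\[
  F_-(x+\delta)\le F_+(x)+\delta-4k\eps/\gamma\le F_+(x).
\]
It follows that $0\le\Delta\le\delta=O(h^2)$.

\emph{Step 2: Linearisation.} By Lemma~\ref{lem:clt}(c), applied to the Brownian
bridge $X^z$, and by Lemma~\ref{lem:tv}(d), we have $h\TV_{uh}(X^x)\to1/u$ in
probability. This holds for each $u>0$, uniformly in $|x-z|\le1$. Here
Lemma~\ref{lem:clt} applies because the drift $z-\beta(t)/(1-t)$ has $L^p$-norm
$O\{(1-t)^{-1/2}\}$.

The function $u\mapsto h\TV_{uh}(X^x)$ is convex. Its difference quotients within
$[1-\eta,1+\eta]$ therefore lie between those over $[1-2\eta,1-\eta]$ and
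$[1+\eta,1+2\eta]$. The latter two converge to $-1+O(\eta)$. Hence, for any random
$x,x'\to z$ and $r/h,\,r'/h\to1$ in probability,
\begin{equation}\label{eq:lin}
  \TV_{r'}(X^{x'})-\TV_r(X^x)=-(r'-r)h^{-2}\{1+o_\pr(1)\}+O(|x'-x|).
\end{equation}

Passing to subsequences, we may assume that $c$ converges, and we write $c$ also
for its limit. The truncation level in $F_+(z)$ is $r=h+O(h^3)$, so
$1/r=1/h+O(h)$. By Lemma~\ref{lem:clt}(c), $F_+(z)$ is $O_L(1)$ and converges in
law to $\Nc(-cz,1/3)$. Then \eqref{eq:slope} gives $\xi_+-z=O_L(h)$. In particular,
$F_\pm(\xi_\pm)=0$ with probability tending to one.

Since $\gamma h^{-2}+k\sim2/(hz)$, equation \eqref{eq:lin} yields
$\xi_+-z=\frac12hzF_+(z)\{1+o_\pr(1)\}$. By uniform integrability,
\begin{equation}\label{eq:mom}
  \ex(\xi_+-z)=-\tfrac12cz^2h+o(h),\qquad
  \var(\xi_+)=\tfrac1{12}z^2h^2+o(h^2).
\end{equation}
A second application of \eqref{eq:lin} gives
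\begin{align*}
  0=F_-(\xi_-)-F_+(\xi_+)
  &=(4\eps+2\gamma\eps-\gamma\Delta)h^{-2}\{1+o_\pr(1)\}
    -k(\Delta-2\eps)+O(\Delta)\\
  &=\frac{4\eps}{h^2}-\frac{2\Delta}{hz}+o_\pr(h).
\end{align*}
As $\Delta/h^2$ is bounded, we obtain $\ex\Delta=2z\eps/h+o(h^2)$.

\emph{Step 3: Calibration.} By \eqref{eq:red} and \eqref{eq:mom},
\[
  \pr(Q>q)=\alpha+\tfrac12\varphi(z)z^2ch+o(h).
\]
For small $h$, this is below $\alpha-\eps$ at $c=-1$ and above it at $c=1$. The
actual quantile therefore has the form assumed in Step 1. It is not an atom of
$Q$, because $F_+$ has at most one zero and $B(1)$ is independent of $\beta$.
Hence $\ex\bar\Phi(\xi_+)=\alpha-\eps$. Lemma~\ref{lem:thr}, with $\xi=\xi_+$ and
$\xi'=\xi_-$, and \eqref{eq:red} now prove (ii).

(iii) Let $x=B(1)+\lambda$. The path $B+m\circ g^{-1}$ has the same endpoint as
$X^x$, and differs from it by a function of total variation at most $2C$. By
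Lemma~\ref{lem:tv}(d) and Step 1, the test rejects on $E$ whenever $F_-(x)<-2C$.
By \eqref{eq:slope}, this holds if $x>\xi_-+2C/(k-1)$. The additional shift is
$O(h)$, so it changes the power bound by $O(h)$.
\end{proof}

The following lemma is needed for case (B) of Theorem~\ref{thm:lower}. It rests on
the theorem of Ramsey (1930): if the $m$-element subsets of an infinite set are
coloured with finitely many colours, then some infinite subset has all its
$m$-element subsets of the same colour.

\begin{lemma}\label{lem:ramsey}
For $j=0,1$, let $\Gamma_j$ be a random continuous path on $[0,V_j]$ with
$\Gamma_j(0)=0$, where $V_j\in(0,3]$ has a continuous distribution. Let $\phi$ be a
test and let $\eta,\delta>0$. Then there exist
\begin{itemize}
\item a measurable $[0,1]$-valued function $\psi$ of continuous paths, which is
invariant under increasing homeomorphisms between their time intervals,
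\item non-random increasing homeomorphisms $\Sigma_v:[0,1]\to[0,v]$, for
$0<v\le3$, and
\item c\`adl\`ag processes $S_0,S_1$,
\end{itemize}
such that $\|S_j-\Gamma_j\circ\Sigma_{V_j}\|\le2\eta$ and
$\ex|\phi(S_j)-\psi(\Gamma_j)|\le2\delta$ for $j=0,1$.
\end{lemma}

\begin{proof}
For a continuous path $x$ starting at zero, put $\tau_0=0$. Let $\tau_i$ be the
first time after $\tau_{i-1}$ at which $|x-x(\tau_{i-1})|=\eta$. There are finitely
many such times, say $\tau_1,\dots,\tau_m$. The word
$y(x)=(x(\tau_1),\dots,x(\tau_m))$ does not depend on the parametrisation of $x$.

Let $G_j$ be the event that $NV_j$ is not an integer and that all gaps
$\tau_i-\tau_{i-1}$ of $\Gamma_j$ exceed $1/N$. Choose the integer $N$ so large
that $\pr(G_j)\ge1-\delta$ for both $j$. On $G_j$, the integers
$n_i=\lfloor N\tau_i\rfloor$ satisfy $1\le n_1<\dots<n_m<NV_j\le3N$.

For a word $y$ of length $m$ and times $u_1<\dots<u_m$ in $(0,1)$, let $s_{y,u}$
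be the step function that starts at zero and jumps to $y_i$ at time $u_i$. Colour
the $m$-element subsets $u$ of $\{1-1/i:i\ge2\}$ by
$\lfloor\phi(s_{y,u})/\delta\rfloor$. Only finitely many words have length at most
$3N$. Applying Ramsey's theorem to each of them in turn, we find
$t_1<\dots<t_{3N}$ on whose subsets each of these colourings is constant. Define
$\psi(x)$ as $\delta$ times the colour belonging to $y(x)$, and put $\psi(x)=0$ if
$y(x)$ is longer than $3N$.

Let $\Sigma_v$ interpolate linearly between $(0,0)$, the points $(t_i,i/N)$ with
$i<Nv$, and $(1,v)$. On $G_j$, put $S_j=s_{y,u}$ with $y=y(\Gamma_j)$ and
$u=(t_{n_1},\dots,t_{n_m})$. Elsewhere, put $S_j=\Gamma_j\circ\Sigma_{V_j}$. On
$G_j$, we have $|\phi(S_j)-\psi(\Gamma_j)|\le\delta$, which gives the bound on the
expectation. Moreover, $\tau_{i-1}<n_i/N\le\tau_i$. The $i$th step of $S_j$ thus
corresponds under $\Sigma_{V_j}$ to a subset of $[\tau_{i-1},\tau_{i+1}]$, with
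the convention $\tau_{-1}=0$ and $\tau_{m+1}=V_j$. On this interval,
$|\Gamma_j-\Gamma_j(\tau_i)|\le2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h$ be given by \eqref{eq:h}, and fix $t_0\in(0,1)$ and $w\in(0,1/2)$.
Constants may depend on $t_0$ and $w$, but not on the test. Write $\pi_\eps$ for
the minimal power of $\phi_\eps$ on $\mathcal K$.

\emph{Step 1: The perturbation.} Let $X$ be the coordinate process on
$C[0,\infty)$, with filtration $(\Fc_t)$ and Wiener measure $\pr$. Let $Z$ be its
reflection at width $h$. The cubic $f(u)=3u-4u^3$ satisfies $|f|\le1$ and
$f'\ge0$ on $[-\frac12,\frac12]$, as well as $f(\pm\frac12)=\pm1$ and
$f'(\pm\frac12)=0$. Put
\[
  U_t=\eps f(Z_{t\wedge t_0}),\qquad M=X+2U .
\]
The reflection terms again vanish in It\^o's formula. Thus
$\mathrm dM=\rho\,(\mathrm dX-a\dd t)$, where
\[
  \rho_t=1+\frac{2\eps}hf'(Z_t),\qquad a_t=\frac{24\eps Z_t}{h^2\rho_t}
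  \qquad\text{for }t\le t_0,
\]
and $\rho_t=1$, $a_t=0$ for $t>t_0$. Uniformly in $t$ and in the path,
$\rho-1=O(h^2)$ and $a=O(h)$.

Let $\Ec=\exp(\int a\dd X-\frac12\int a^2\dd t)$ and $\qr=\Ec\cdot\pr$. By
Girsanov's theorem, $M$ is a $\qr$-martingale with bracket
$A_t=\int_0^t\rho^2\dd s$. By the Dambis--Dubins--Schwarz theorem,
$B^0=M\circ A^{-1}$ is a $\qr$-Brownian motion. Writing $\Ec-1$ as the stochastic
integral of $a$ times the density process, we obtain
\begin{equation}\label{eq:E}
  \Ec-1=\frac{24\eps}{h^2}\int_0^{t_0}Z\dd X+O_L(h^2)\qquad\text{under }\pr .
\end{equation}

For $t\ge t_0$ we have $A_t=t+\Theta$, where $0\le\Theta=O(h^2)$ uniformly in the
path. The mean of $f'$ on $[-\frac12,\frac12]$ is $2$. Lemma~\ref{lem:clt}(a)
therefore shows that, under $\pr$,
\begin{equation}\label{eq:theta}
  \Theta=\frac{4\eps}h\int_0^{t_0}f'(Z_s)\dd s+O(h^4)=\theta+O_L(h^3),
  \qquad\theta=\frac{8\eps t_0}{h}.
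\end{equation}
The same holds under $\qr$, by the Cauchy--Schwarz inequality.

\emph{Step 2: Two mixtures.} Let $V$ be uniform on $I=[1+w,1+2w]$.

For the null hypothesis, let $X$ have law $\qr$, independently of $V$. Put
$V_0=V+\theta$ and $\tau=V_0-\Theta$. For small $h$ we have $\tau>t_0$, so
$A_\tau=V_0$. Since $X+U=M-U$, the path $\Gamma_0=(X+U)\circ A^{-1}$ on $[0,V_0]$
is within $\eps$ of $B^0$.

For the alternative, put $V_1=V$. Given $V$, let $X_t=B^1_t+\lambda t/\sqrt V$,
with $B^1$ a Brownian motion. The path $\Gamma_1=X+U$ on $[0,V_1]$ is within
$\eps$ of $X$.

We claim that there is a jointly measurable function $\chi(X,t)\in[0,1]$, which
depends only on $X|_{[0,t]}$, such that
\begin{equation}\label{eq:chi}
  \ex_{\rm null}\,\chi(X,\tau)\le\alpha+2h^3,\qquad
  \ex_{\rm alt}\,\chi(X,V)\ge\pi_\eps-2h^3 .
\end{equation}

In case (A), let $\chi(X,t)$ be the value of $\phi_\eps$ at the path
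$s\mapsto(X+U)(st)$, $s\in[0,1]$. Condition on $V$ and use Brownian scaling. Under
the null, with $t=\tau$, this path has a law in $\Pc_0$, with $\sigma^2=V_0$ and
$g(s)=A_{s\tau}/V_0$. This clock satisfies $g'=1+O(h^2)$, with a constant that
depends only on $\alpha$ and $\lambda$. Under the alternative, with $t=V$, the path
has a law in $\Pc_\lambda^{\rm lin}$, with $\sigma^2=V$. This gives \eqref{eq:chi}.

For the version with $n$ observations, replace $s$ by $\lfloor ns\rfloor/n$. By the
Brownian modulus of continuity, this adds an error
$O\{(\log n/n)^{1/2}\}=o(\eps)$, outside an event of probability $1/n\le\eps$. The
error is admissible because $\sigma\ge\sqrt{1+w}$.

In case (B), apply Lemma~\ref{lem:ramsey} with $\delta=h^3$ and
$2\eta=\eps(\sqrt{1+w}-1)$. Given $V_j=v$, the process $S_j$ satisfies
Assumption~\ref{ass} with $\sigma^2=v$ and the non-random clock $\Sigma_v/v$. Its
drift parameter is $0$ for $j=0$ and $\lambda$ for $j=1$. Let $\chi(X,t)$ be the
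value of $\psi$ at $(X+U)|_{[0,t]}$. By invariance, $\psi(\Gamma_0)=\chi(X,\tau)$
and $\psi(\Gamma_1)=\chi(X,V)$. This proves \eqref{eq:chi} again.

\emph{Step 3: The Neyman--Pearson bound.} Under the null and given $X$, the time
$\tau$ is uniform on $I+\theta-\Theta$. By \eqref{eq:theta}, replacing $\tau$ by
$V$ in \eqref{eq:chi} costs at most $\ex_\qr|\Theta-\theta|/w=O(h^3)$. Put
\[
  \zeta_v=X_v/\sqrt v,\qquad \ell_v=e^{\lambda\zeta_v-\lambda^2/2},\qquad
  \nu=e^{\lambda z-\lambda^2/2}.
\]
From now on $\ex$ refers to $\pr$. Then \eqref{eq:chi} becomes
\[
  \frac1w\int_I\ex\{\chi(X,v)\Ec\}\dd v\le\alpha+O(h^3),\qquad
  \frac1w\int_I\ex\{\chi(X,v)\ell_v\}\dd v\ge\pi_\eps-O(h^3).
\]
Since $0\le\chi\le1$, it follows that
\begin{equation}\label{eq:NP}
  \pi_\eps\le\nu\alpha+\frac1w\int_I\ex(\ell_v-\nu\Ec)_+\dd v+O(h^3).
\end{equation}

\emph{Step 4: Expansion.} Given $\Fc_{t_0}$, the variable $\zeta_v$ is normal with
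variance at least $1-t_0$. Its conditional density $p_v$ and the derivative $p_v'$
are therefore uniformly bounded. The function
$\Psi(r)=\ex\{(\ell_v-\nu r)_+\mid\Fc_{t_0}\}$ satisfies
\[
  \Psi'(r)=-\nu\,\pr(\zeta_v>z+\lambda^{-1}\log r\mid\Fc_{t_0}),\qquad
  \Psi''(r)=\frac\nu{\lambda r}\,p_v(z+\lambda^{-1}\log r).
\]
It is $\nu$-Lipschitz, and its third derivative is bounded on $[\frac12,2]$. Its
second-order Taylor remainder at $1$ is thus $O(|r-1|^3)$ for all $r>0$. As $\Ec$
is $\Fc_{t_0}$-measurable and $\Ec-1=O_L(h)$, we get
\begin{equation}\label{eq:taylor}
  \ex(\ell_v-\nu\Ec)_+=\ex(\ell_v-\nu)_+-\nu\{\qr(\zeta_v>z)-\alpha\}
  +\frac\nu{2\lambda}\ex\{p_v(z)(\Ec-1)^2\}+O(h^3).
\end{equation}

For the linear term, let
$H(t,x)=\bar\Phi\{(z\sqrt v-x)/\sqrt{v+\theta-t}\}$. This function solves the
backward heat equation, and it is Lipschitz on $\{t\le(1+t_0)/2\}$, uniformly in
$v$ and $h$. Hence $H(A_t,M_t)$, $t\le t_0$, is a bounded $\qr$-martingale. Using
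\eqref{eq:theta} and $|M-X|\le2\eps$, we find
\begin{align*}
  \qr(\zeta_v>z)=\ex_\qr H(t_0+\theta,X_{t_0})
  &=\ex_\qr H(A_{t_0},M_{t_0})+O(h^3)\\
  &=H(0,0)+O(h^3)=\alpha+\frac{\varphi(z)z\theta}{2v}+O(h^3).
\end{align*}

For the quadratic term, note that $p_v(z)$ is a bounded continuous function of
$X_{t_0}$ with mean $\varphi(z)$. By \eqref{eq:E}, Lemma~\ref{lem:clt}(b) and
uniform integrability,
\[
  \ex\{p_v(z)(\Ec-1)^2\}=\varphi(z)\,\frac{48\eps^2t_0}{h^4}+o(h^2)
\]
for each $v$. The left-hand side is $O(h^2)$ uniformly in $v$, so this relation
may be integrated over $I$.

We insert both terms into \eqref{eq:taylor} and \eqref{eq:NP}. Since
$\nu\alpha+\ex(\ell_v-\nu)_+=\Phi(\lambda-z)$ and
$\nu\varphi(z)=\varphi(\lambda-z)$, the result is
\[
  \pi_\eps\le\Phi(\lambda-z)-t_0\,\varphi(\lambda-z)
  \left\{\frac{4z\eps}{(1+2w)h}-\frac{24\eps^2}{\lambda h^4}\right\}+o(h^2).
\]
By \eqref{eq:h}, we have $24\eps^2/(\lambda h^4)=z\eps/h$ and
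$3\varphi(\lambda-z)z\eps/h=L\eps^{2/3}$. Letting first $\eps\to0$, and then
$t_0\uparrow1$ and $w\downarrow0$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Choose $t^*<1$ larger than all sampling times other than $1$. Choose a non-random
clock with $g(t^*)$ so small that
\[
  \pr\Big\{\lambda g(t^*)+\sup_{s\le g(t^*)}|B(s)|>\eps\Big\}\le\eps .
\]
For $l\in\{0,\lambda\}$, the process $S=(lg+B\circ g)\mathbf 1_{[t^*,1]}$ then has
a law in $\Pc_l^{\rm det}$. The test sees only zeros and possibly $l+B(1)$. By
scale invariance, it takes one of two values $\phi_\pm$, according to the sign of
$l+B(1)$. The level constraint gives $\phi_++\phi_-\le2\alpha$, and this bounds the
power.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
With $\beta$ the Brownian bridge as before, define
\[
  D(s)=-\frac2{b^2}\int_0^1K''\{(s-t)/b\}\beta(t)\dd t
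      =-\frac2b\int_0^1K'\{(s-t)/b\}\dd\beta(t).
\]
Put $U=\eps D/(1+|D|)$ on $[0,1)$, and $U(1)=0$. The laws of $B-U$ and of
$t\mapsto B(t)+\lambda t+U(t)$ belong to $\Pc_0^{\rm lin}$ and
$\Pc_\lambda^{\rm lin}$, respectively. Their variance estimates are
\[
  \hat\sigma_\mp^2=\hat\sigma_b^2(\beta)\mp\int_0^1DU\dd s+\hat\sigma_b^2(U).
\]
Both depend only on $\beta$, and
$0\le\hat\sigma_b^2(U)\le\eps^2\|K''\|_1/b=o(b)$.

The variable $\hat\sigma_b^2(\beta)$ is a Gaussian quadratic form in $\mathrm dB$.
Its kernel is the doubly centred version of $K\{(s-t)/b\}$, and the centring terms
are uniformly $O(b)$. It thus has mean $1+O(b)$ and variance
$s_b^2\sim2b\|K\|_2^2$. By hypercontractivity,
$\hat\sigma_b^2(\beta)-1=O_L(\sqrt b)$.

Next, $D(s)$ is centred normal. Its variance is at most $4\|K'\|_2^2/b$, and is
asymptotic to this bound for $0<s<1$. Since $\int DU\dd s=\eps\{\|D\|_1+O(1)\}$,
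this integral is $O_L(b)$, and its mean is
$m_b\sim\eps\{8/(\pi b)\}^{1/2}\|K'\|_2$.

Let $c$ solve $\ex\bar\Phi(c\hat\sigma_-)=\alpha$. Then $c=z+O(\sqrt b)$, and the
level constraint forces $c_\eps\ge c$. The power against the above alternative is
therefore at most $\ex\bar\Phi(c\hat\sigma_+-\lambda)$.

Apply Lemma~\ref{lem:thr} with $h=\sqrt b$, $\xi=c\hat\sigma_-$ and
$\xi'=c\hat\sigma_+$. Outside an event whose probability is smaller than any power
of $b$, both $\hat\sigma_\pm^2$ lie in $[\frac12,2]$. Expanding the square root
there gives $\xi'-\xi=O_L(b)$, $\ex(\xi'-\xi)\sim zm_b$ and
$\var(\xi)\sim z^2s_b^2/4$. Up to $o(b)$, the loss of power is thus at least
\[
  \varphi(\lambda-z)\Big(zm_b+\frac{\lambda z^2s_b^2}8\Big)
  \ \ge\ 3\varphi(\lambda-z)\Big(\frac{\lambda z^4m_b^2s_b^2}{32}\Big)^{1/3},
\]
by the inequality of arithmetic and geometric means. Finally,
$1=K(0)^2\le\int|KK'|\le\|K\|_2\|K'\|_2$. Hence
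$m_b^2s_b^2\ge\{16/\pi+o(1)\}\eps^2$, and the last display is at least
$\{(12/\pi)^{1/3}+o(1)\}L\eps^{2/3}$.
\end{proof}

\end{document}
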